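\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\M{{\mathcal M}}
\def\one{{\mathbf 1}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\Spec{\operatorname{Spec}}
\def\cone{\operatorname{cone}}

\begin{document}
\title[Disconnected moduli of $G$-constellations]
{Disconnected moduli of $G$-constellations in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite subgroup $G$ of $\GL_2(\CC)$ or of $\SL_3(\CC)$, the
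moduli spaces of $G$-constellations with generic stability parameter
are known to be connected. We show that connectedness fails for
abelian subgroups of $\GL_3(\CC)$, even for cyclic groups acting
freely outside the origin. The moduli space can have any prescribed
number of isolated reduced points or more, and it can have arbitrarily
many projective connected components of any given dimension. This
follows from a general construction, which realizes moduli spaces of
representations of certain finite subsets of $\ZZ^3$ as open and
closed subschemes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G \subset \GL_n(\CC)$ be a finite group. A {\em
$G$-constellation\/} is a $G$-equivariant coherent sheaf on $\CC^n$
whose space of sections is the regular representation. Geometric
Invariant Theory attaches to each generic stability parameter $\theta$
a fine moduli space $\M_\theta(G)$ of $\theta$-stable
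$G$-constellations, see~\cite{Ki} and~\cite{CI}. These spaces, also
known as moduli of representations of the McKay quiver, are the basic
geometric objects of the McKay correspondence.

In two situations, $\M_\theta(G)$ is a resolution of $\CC^n/G$ for
every generic $\theta$: for $G \subset \GL_2(\CC)$, see~\cite{Is}, and
for $G \subset \SL_3(\CC)$, see~\cite{BKR} and~\cite{CI}. In
particular it is connected, so that every stable constellation can be
deformed to a free orbit. For subgroups of $\GL_3(\CC)$, moduli of
constellations still provide interesting birational models, for
instance Danilov's resolution of a terminal quotient singularity,
see~\cite{Ke} and~\cite{Ju}. The moduli space as a whole is much less
understood.

Suppose that $G$ is abelian. Sardo Infirri~\cite{SI} asserted that
$\M_\theta(G)$ is a toric variety. Craw, Maclagan and Thomas showed
that the free orbits lie on one toric irreducible component, the {\em
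coherent component\/}~\cite{CMT1}, and that further irreducible
components occur already for $n=3$, see~\cite{CMT2}. This leaves the
question whether $\M_\theta(G)$ is at least connected. Disconnected
examples are known for the related toric and multigraded Hilbert
schemes, in larger numbers of variables, see~\cite{Sa}
and~\cite{Ci}. We know of no example in the literature for moduli of
constellations.

We answer the question in the negative in dimension three, the
smallest dimension in which this is possible. The following is
Corollary~\ref{cor:many}.

\begin{introthm}
For all $k,d \ge 0$ there are a cyclic group $G \subset \GL_3(\CC)$,
acting freely on $\CC^3 \setminus \{0\}$, and a generic $\theta$ such
that $\M_\theta(G)$ has at least $2^k$ connected components which are
isomorphic to $(\PP^1)^d$ and disjoint from the coherent component.
\end{introthm}

For instance, the group of type $\frac{1}{2315}(226,121,116)$ has a
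moduli space of constellations with an isolated reduced point.

The theorem is a special case of a more flexible statement. For a
diagonal group $G$, a constellation is a commutative diagram of
one-dimensional vector spaces on the grid $\ZZ^3$ which is periodic
under the lattice $L \subset \ZZ^3$ of invariant Laurent monomials.
Diagrams on a finite order-convex set $Q \subset \ZZ^3$ have
projective moduli spaces $\M_\eta(Q)$. We consider such sets with two
distinguished corners and call them {\em beads}, see
Definition~\ref{def:bead}. Theorem~\ref{thm:main} says the following.

\begin{introthm}
Let $Q$ be a bead, and let $\eta$ be a generic parameter for $Q$.
Suppose that $L$ has a basis $g_1,g_2,g_3$ such that the numbers
$-(g_i)_j$ for $i \ne j$ and the coordinates of $g_1+g_2+g_3$ are
sufficiently large. Then, for a suitable generic $\theta$, the scheme
$\M_\eta(Q)$ is isomorphic to an open and closed subscheme of
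$\M_\theta(G)$ which is disjoint from the coherent component.
\end{introthm}

The proof has three ingredients. The first is a set of fifteen lattice
points on which the commutativity relations reduce to the single
equation $t=t^2$. The solution $t=0$ is a connected diagram with zero
maps that cannot be deformed away. Similar self-supporting vanishing
underlies the orientations without reversible edges used by
Santos~\cite{Sa}. The second ingredient is a fundamental domain for
$L$ that carries three copies of this set. They are placed so that
they block all maps between the domain and its translates. The third
is the description of semistability by orbit cones given by Berchtold
and Hausen~\cite{BH}, which lets us build the constellations first and
choose the parameter afterwards.

The constellations that we construct are not cyclic modules. Our
parameters therefore lie outside the chamber of the $G$-Hilbert
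scheme, and we make no claim about that chamber.

Section~\ref{sec:thin} sets up the moduli spaces and their orbit
cones. Beads and the fifteen-point set appear in
Section~\ref{sec:beads}, and the fundamental domain is built in
Section~\ref{sec:tiling}. Section~\ref{sec:main} contains the proof of
the general theorem, and Section~\ref{sec:examples} gives explicit
groups.

\tableofcontents

\section{Thin representations}
\label{sec:thin}

This section fixes the notation for the two kinds of moduli spaces
that we compare, and describes their stability conditions by convex
cones. We work over $\CC$, and points of schemes are closed points.

We order $\ZZ^3$ componentwise, write $p \vee q$ for the componentwise
maximum, and set $\one := (1,1,1)$. An {\em arrow\/} is a pair
$p \to p+e_i$, with tail $p$ and head $p+e_i$. A {\em square\/} is an
interval $[p,p+e_i+e_j]$ with $i \ne j$. It contains two paths of
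length two. A set $Q \subset \ZZ^3$ is {\em convex\/} if
$p \le q \le r$ and $p,r \in Q$ imply $q \in Q$.

\begin{definition}
We consider the following two situations.
\begin{enumerate}
\item For a finite diagonal group $G \subset \GL_3(\CC)$, let
$L \subset \ZZ^3$ be the lattice of exponents of $G$-invariant Laurent
monomials. Set $V := \ZZ^3/L$, and let $A$ be the set of $L$-orbits of
arrows.
\item For a finite convex set $Q$, set $V := Q$, and let $A$ be the
set of arrows with both ends in $Q$.
\end{enumerate}
Let $x_a$, where $a \in A$, be the coordinates on $\CC^A$. For each
square, in case~(2) for each square in $Q$, we equate the products of
the coordinates along its two paths. The resulting closed subscheme of
$\CC^A$ is denoted by $Z(G)$, respectively $Z(Q)$.
\end{definition}

In case~(1), the pair $(V,A)$ is the McKay quiver, and $Z(G)$
parametrizes $G$-constellations with a basis of eigenvectors,
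see~\cite[Sections~2 and~3]{CMT2}.

Let $Z$ be one of these schemes. For $p \le q$, the product of the
coordinates along a directed path from $p$ to $q$ is a function
$x(p,q)$ on $Z$ that does not depend on the path. Its value at a point
$b$ is written $b(p,q)$. We have
$$
x(p,r) \;=\; x(p,q)\,x(q,r) \qquad \text{for } p \le q \le r.
$$

The torus $T_V := (\CC^*)^V/\CC^*$ acts on $Z$ by change of basis. Its
rational characters form the space $\Theta_V$ of all
$\theta \in \QQ^V$ with coordinate sum zero. The weight $w(a)$ of
$x_a$ is the unit vector of the head of $a$ minus that of its tail.
The {\em orbit cone\/} of $b \in \CC^A$ is
$$
\omega(b) \;:=\; \cone(w(a);\; b_a \ne 0) \;\subset\; \Theta_V .
$$
By~\cite[Section~2]{BH}, a point $b$ is semistable with respect to
$\theta \in \Theta_V$ if and only if $\theta \in \omega(b)$.

We call $\theta$ {\em generic\/} if its sum over every nonempty proper
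subset of $V$ is nonzero. The generic parameters are dense in
$\Theta_V$. Connectedness of a set of arrows always refers to the
underlying undirected graph.

\begin{lemma}
\label{lem:generic}
Let $\theta$ be generic.
\begin{enumerate}
\item If $b$ is $\theta$-semistable, then the arrows with $b_a \ne 0$
connect $V$, and $\theta$ is an interior point of $\omega(b)$ in
$\Theta_V$.
\item All parameters sufficiently close to $\theta$ have the same
semistable points as $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\theta$ is a linear combination of the weights of some
set of arrows. Then $\theta$ sums to zero on each connected component
of the corresponding graph. So this graph is connected, and the
weights span $\Theta_V$. Applying this to $\omega(b)$ and to its faces
gives~(1). Assertion~(2) follows from~(1), because the orbit cones are
closed and finite in number.
\end{proof}

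For generic $\theta$, all semistable points are thus stable, and there
is a geometric quotient $Z^{ss}(\theta)/T_V$. It is a quasiprojective
scheme, denoted by $\M_\theta(G)$, respectively $\M_\theta(Q)$. The
first one is the moduli space of the introduction. The second one is
projective, because the arrows of $Q$ form no oriented cycle, so that
all invariant functions are constant, compare~\cite{Ki}.

\section{Beads}
\label{sec:beads}

Here we introduce the finite pieces from which our constellations are
assembled, and among them the one responsible for disconnectedness.

\begin{definition}
\label{def:bead}
A {\em bead\/} of size $(\alpha,\beta) \in \ZZ_{\ge 0}^2$ is a finite,
connected, convex set
$$
Q \;\subset\; \{0,\ldots,\alpha\} \times \{0,\ldots,\beta\}
\times \ZZ_{\ge 0}
$$
having $\alpha e_1$ and $\beta e_2$ among its minimal elements. The
{\em concatenation\/} of $Q$ with a bead $Q'$ of size
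$(\alpha',\beta')$ is
$$
Q * Q' \;:=\; \bigl(Q+(\beta'+1)e_2\bigr) \;\cup\;
\{(\alpha+1,\beta'+1,0)\} \;\cup\; \bigl(Q'+(\alpha+1)e_1\bigr).
$$
\end{definition}

In $Q * Q'$, no point of the copy of $Q$ is comparable with a point of
the copy of $Q'$. The middle point is comparable with exactly one
point of each copy, namely $(\alpha,\beta'+1,0)$ and
$(\alpha+1,\beta',0)$, and receives an arrow from both. Hence $Q * Q'$
is a bead of size $(\alpha+\alpha'+1,\beta+\beta'+1)$. The two new
arrows lie on no cycle of the underlying graph, and in particular in
no square.

\begin{lemma}
\label{lem:product}
For generic parameters $\eta$ and $\eta'$ of beads $Q$ and $Q'$, there
is a generic $\eta''$ with
$\M_{\eta''}(Q*Q') \cong \M_\eta(Q) \times \M_{\eta'}(Q')$.
\end{lemma}

\begin{proof}
Let $a,a'$ be the new arrows. Then
$Z(Q*Q') = Z(Q) \times Z(Q') \times \CC^2$, and the torus splits
accordingly as $T_Q \times T_{Q'} \times (\CC^*)^2$. By
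Lemma~\ref{lem:generic}, any generic $\eta''$ close to
$\eta+\eta'+w(a)+w(a')$ will do.
\end{proof}

In the rest of this section we abbreviate $(i,j,k)$ to $ijk$. Set
$$
\Gamma \;:=\; \bigl(\{0,1,2\} \times \{0,1\} \times \{0,1,2\}\bigr)
\setminus \{000,\,100,\,212\}.
$$
This is a box with a lower set and an upper set removed, so it is
convex. It has $15$ points and $24$ arrows. The following nine arrows
are called the {\em cut arrows}:
$$
\begin{array}{lll}
a_1\colon 101 \to 201, \quad &
a_2\colon 101 \to 102, \quad &
a_3\colon 101 \to 111, \\
a_4\colon 011 \to 111, &
a_5\colon 110 \to 111, &
a_6\colon 210 \to 211, \\
a_7\colon 201 \to 211, &
a_8\colon 002 \to 102, &
a_9\colon 012 \to 112.
\end{array}
$$
The other fifteen are called {\em plain}. Twelve of them form the path
\begin{multline*}
101 \leftarrow 001 \to 011 \leftarrow 010 \to 110 \to 210
\leftarrow 200 \\
\to 201 \to 202 \leftarrow 102 \to 112 \leftarrow 111 \to 211,
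\end{multline*}
and the remaining three, $001 \to 002 \to 012 \leftarrow 011$,
complete the arrow $001 \to 011$ to a square. In particular, the plain
arrows connect $\Gamma$, and $\Gamma$ is a bead of size $(2,1)$.

\begin{proposition}
\label{prop:idem}
In each square of $\Gamma$, either both paths contain a cut arrow or
neither does. If all plain arrows are set equal to $1$, then the
relations of $Z(\Gamma)$ are equivalent to
$$
x_{a_1} = \ldots = x_{a_9} =: t, \qquad t = t^2 .
$$
\end{proposition}

\begin{proof}
There are eleven squares. The square $[001,012]$ consists of plain
arrows. Writing $t_i := x_{a_i}$, the other ten give
$$
\begin{array}{llll}
{[101,202]}\colon & t_1=t_2, \qquad\qquad &
{[200,211]}\colon & t_6=t_7, \\
{[101,112]}\colon & t_2=t_3, &
{[001,102]}\colon & t_2=t_8, \\
{[001,111]}\colon & t_3=t_4, &
{[011,112]}\colon & t_4=t_9, \\
{[010,111]}\colon & t_4=t_5, &
{[002,112]}\colon & t_8=t_9, \\
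{[110,211]}\colon & t_5=t_6, &
{[101,211]}\colon & t_3=t_1t_7.
\end{array}
$$
Both assertions can be read off from this list.
\end{proof}

\begin{corollary}
\label{cor:two}
For a suitable generic $\eta$, the scheme $\M_\eta(\Gamma)$ has at
least two isolated reduced points.
\end{corollary}

\begin{proof}
Choose a generic $\eta$ in the cone spanned by the weights of the
plain arrows, which is of full dimension. The open subset of
$Z(\Gamma)$ where all plain arrows are nonzero is then semistable. Its
quotient is obtained by setting the arrows of a plain spanning tree
equal to $1$. The last plain arrow becomes $1$ by the relation of
$[001,012]$. So the quotient is $\Spec \CC[t]/(t^2-t)$.
\end{proof}

\section{A periodic tiling}
\label{sec:tiling}

We now construct a convex fundamental domain for $L$ that contains
three prescribed beads. We start from a staircase, and then hand a
small part of it, near its lowest corner, over to neighbouring tiles.

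\begin{definition}
Let $c \ge 1$ be an integer. A basis $g_1,g_2,g_3$ of $L$ is {\em
$c$-dominant\/} if $(g_i)_j < -c$ for all $i \ne j$, and all
coordinates of $g := g_1+g_2+g_3$ are greater than $c$.
\end{definition}

Fix such a basis. For $n \in \ZZ^3$ set $g(n) := \sum n_jg_j$. For a
nonempty $J \subset \{1,2,3\}$ let $\one_J$ be the indicator vector,
and set $g_J := g(\one_J)$. Then
\begin{equation}
\label{eq:signs}
(g_J)_i > c \quad \text{for } i \in J,
\qquad\qquad
(g_J)_i < -c \quad \text{for } i \notin J .
\end{equation}

The staircase of the next lemma is familiar from chip-firing as a set
of parking functions, see~\cite{PS}. We include the short proof.

\begin{lemma}
\label{lem:nu}
For each $p \in \ZZ^3$, the set of all $n \in \ZZ^3$ with
$g(n) \le p$ has a greatest element $\nu(p)$. The map $\nu$ is order
preserving and satisfies $\nu(p+g(n)) = \nu(p)+n$. The set
$S := \nu^{-1}(0)$ is a fundamental domain for $L$, and
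$$
S \;=\; \{p \ge 0;\; \text{every nonempty } J
\text{ contains an } i \text{ with } p_i < (g_J)_i\}.
$$
\end{lemma}

\begin{proof}
Call $n$ admissible if $g(n) \le p$. Large negative multiples of
$\one$ are admissible. If $n_i$ is the largest entry of $n$, then
$g(n)_i \ge n_i\,g(\one)_i$, so the admissible vectors are bounded
above. If $n_i \ge n'_i$, then $g(n \vee n')_i \le g(n)_i$, so they
are closed under $\vee$. Hence $\nu(p)$ exists. All assertions except
the last formula follow at once.

Let $p \ge 0$, so that $\nu(p) \ge 0$. If $\nu(p) \ne 0$ has largest
entry $m$, then $(\nu(p)-(m-1)\one) \vee 0$ is admissible and of the
form $\one_J$. Thus $p \notin S$ if and only if $g_J \le p$ for some
nonempty $J$. By~(\ref{eq:signs}), only the coordinates in $J$ matter
for this inequality.
\end{proof}

Let $\{i,j,k\} = \{1,2,3\}$. We shall use the number and the three
points
$$
\ell_i := -(g_j+g_k)_i, \qquad
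p^i := \ell_ie_i, \qquad
o^i := p^i-e_j-e_k, \qquad
q^i := (p^i+e_i) \vee c\one .
$$
Note that $2c < \ell_i < (g_i)_i - c$. The {\em collar\/} of $S$ is
the set of all $p \ge -\one$ with $p \notin S$ and $p \vee 0 \in S$.
Every arrow entering $S$ from outside has its tail in the collar.

\begin{lemma}
\label{lem:stair}
The staircase $S$ has the following properties.
\begin{enumerate}
\item If $p \in S$, then $p \vee c\one \in S$. Moreover, $q^i \in S$.
\item If $p$ is in the collar, then $\nu(p) = -\one_J$ for a nonempty
$J$.
\item Let $-\one \le p \le p^i \vee c\one$ and $p \not\ge 0$. Then $p$
is in the collar. We have $\nu(p) = -\one$ if $p_i < \ell_i$, and
$\nu(p) = e_i-\one$ if $p_i = \ell_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for $S$ and~(\ref{eq:signs}) give the first part of~(1).
They also give $p^i+e_i \in S$, and hence $q^i \in S$. In~(2), we have
$-g \le p \le p \vee 0$, and so $-\one \le \nu(p) \le 0$.

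In~(3), we have $p \vee 0 \le q^i$, so $p$ is in the collar.
By~(\ref{eq:signs}), the inequality $-g_J \le p$ forces $J$ to contain
$j$ and $k$. For $J=\{j,k\}$ it holds precisely when
$p_i \ge \ell_i$.
\end{proof}

Now let $Q_1,Q_2,Q_3 \subset \{0,\ldots,c-1\}^3$ be beads, with $Q_i$
of size $(\alpha_i,\beta_i)$. Let $\varrho$ be the cyclic permutation
$e_1 \mapsto e_2 \mapsto e_3 \mapsto e_1$. We put $Q_i$ on the $i$-th
axis and join it to $p^i$ by a rod:
$$
P_i \;:=\; \bigl(\varrho^{i-1}(Q_i)+ce_i\bigr) \;\cup\;
\{me_i;\; c+\alpha_i \le m \le \ell_i\}.
$$
The points of the rod outside the bead are comparable with only one
point of the bead, namely $(c+\alpha_i)e_i$. So $P_i$ is convex. On
$P_i$, the $i$-th coordinate is at least $c$ and the other two are
less than $c$. So points of different $P_i$ are incomparable. Set
$$
P := P_1 \cup P_2 \cup P_3, \qquad
D := \{p \ge 0;\; p \le q \text{ for some } q \in P\}, \qquad
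F := D \setminus P .
$$
By the two observations just made, each $P_i$ is an upper set of $D$.
The only point of $D$ with $i$-th coordinate $\ell_i$ is $p^i$.

\begin{lemma}
\label{lem:collar}
Both $D$ and $D+\one$ are contained in $S$. The collar of $S$ does not
meet $D+L$.
\end{lemma}

\begin{proof}
Every point of $D+\one$ lies below some $q^i$, which gives the first
assertion. Suppose that $p \in D+h$ is in the collar, where $h \in L$.
Then $p$ and $p+\one$ lie in the convex set $S+h$, and hence so does
$p \vee 0$. Thus $h=0$, contradicting $p \notin S$.
\end{proof}

Define $\mu \colon \ZZ^3 \to \ZZ^3$ by requiring
$\mu(p+g(n)) = \mu(p)+n$ and
$$
\mu := -\one \ \text{ on } F, \qquad
\mu := e_i-\one \ \text{ on } P_i, \qquad
\mu := 0 \ \text{ on } S \setminus D .
$$
Then $\mu=\nu$ outside $D+L$, and in particular on the collar. The set
$S' := \mu^{-1}(0)$ is again a fundamental domain for $L$. It is the
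disjoint union of the sets
$$
B \;:=\; (S \setminus D) \cup (F+g), \qquad\quad
P'_i \;:=\; P_i+g-g_i \quad (i=1,2,3).
$$

\begin{proposition}
\label{prop:tile}
The map $\mu$ is order preserving, and the sets $S'$ and $B$ are
convex. Moreover, the following hold.
\begin{enumerate}
\item The only arrows of $S'$ with exactly one end in $P_i'$ are the
translates of $p^i-e_j \to p^i$ and $p^i-e_k \to p^i$. They belong to
the translate of the square $[o^i,p^i]$, whose other three points lie
in $B$.
\item We have $c\one \in B$, and $p \vee c\one \in B$ for every
$p \in B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to translation by $L$, every arrow is of the form $p \to q$ with
$q \in S$. Then $p$ lies in $S$ or in the collar. We go through the
possibilities, using Lemma~\ref{lem:stair}.

If $q \in S \setminus D$, then $\mu(p) \le 0 = \mu(q)$, with equality
only for $p \in S \setminus D$. If $q \in F$, then $p$ lies in $F$ or
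in the collar, and $\mu(p) = -\one = \mu(q)$. Finally, let
$q \in P_i$. If $p \in P_i$, or if the arrow is one of the two named
in~(1), then $\mu(p)=\mu(q)$. Otherwise $p$ lies in $F$ or in the
collar, and $\mu(p)=-\one$.

Hence $\mu$ is order preserving, and $S'$ is convex. The list also
gives~(1), since the points of $[o^i,p^i]$ other than $p^i$ are in the
collar and have $\mu = e_i-\one$. By~(1), no arrow of $S'$ leaves
$P_i'$. So $B$ is a lower set of $S'$, and therefore convex.
Assertion~(2) follows from Lemma~\ref{lem:stair}~(1), since
$c\one \notin D$ and all points of $F+g$ lie above $c\one$.
\end{proof}

\section{Open and closed subschemes}
\label{sec:main}

We combine the two preceding sections to prove the general theorem.
The main point is that the three copies of $\Gamma$ force all arrows
between different translates of $S'$ to vanish, not only at a given
constellation but on a neighbourhood of it.

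\begin{theorem}
\label{thm:main}
Let $Q$ be a bead with $Q*\Gamma \subset \{0,\ldots,c-1\}^3$, and let
$\eta \in \Theta_Q$ be generic. Let $G \subset \GL_3(\CC)$ be a finite
diagonal group whose lattice $L$ has a $c$-dominant basis. Then there
is a generic $\theta$ such that $\M_\eta(Q)$ is isomorphic to an open
and closed subscheme of $\M_\theta(G)$ which is disjoint from the
coherent component.
\end{theorem}

For the proof, apply Section~\ref{sec:tiling} to
$$
Q_1 := Q*\Gamma, \qquad Q_2 := \Gamma, \qquad Q_3 := \Gamma .
$$
We identify $\ZZ^3/L$ with $S'$, and $Q$ with its copy in $P_1'$. Each
$P_i'$ contains one distinguished copy of $\Gamma$. The arrows of the
McKay quiver fall into four classes:
\begin{itemize}
\item the {\em outer\/} arrows, along which $\mu$ changes,
\item the {\em cut\/} arrows of the three distinguished copies of
$\Gamma$,
\item the arrows of $Q$,
\item all remaining arrows, which we call {\em plain}.
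\end{itemize}
The last three classes make up the arrows of $S'$, and all arrows of
$B$ are plain. Exactly one point of $Q$ is an end of a plain arrow.
Let $R$ consist of this point and $S' \setminus Q$.

For $b \in Z(Q)$, define $\widehat b$ to be $b$ on the arrows of $Q$,
to be $1$ on the plain arrows, and to be $0$ on the outer and the cut
arrows.

\begin{lemma}
\label{lem:extend}
The assignment $b \mapsto \widehat b$ is a morphism $Z(Q) \to Z(G)$.
\end{lemma}

\begin{proof}
If $\mu$ is not constant on a square, then both of its paths contain
an outer arrow. So consider a square in $S'$. In the graph of $S'$,
the set $Q$ and the three copies of $\Gamma$ are joined to their
complements only by arrows that lie on no cycle. Hence the square lies
in $Q$, or lies in one of these copies of $\Gamma$, or consists of
plain arrows. Its relation holds in each case, in the second one by
Proposition~\ref{prop:idem}.
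\end{proof}

\begin{lemma}
\label{lem:gauge}
The plain arrows connect $R$. Let $z$ be a point of $Z(G)$ with values
in a $\CC$-algebra, and suppose that $z$ is invertible on the plain
arrows. Then there are units $f(p)$, where $p \in R$, with
$z(p,q)=f(q)/f(p)$ for all plain arrows $p \to q$. They are unique up
to a common factor.
\end{lemma}

\begin{proof}
For $p \in B$ write $\bar p := p \vee c\one$. By
Proposition~\ref{prop:tile}, the points $p \le \bar p \ge c\one$ lie
in the convex set $B$. So $B$ is connected, and we may define
$$
f(p) \;:=\; z(c\one,\bar p)\,/\,z(p,\bar p).
$$
For $p \le q$ in $B$ we have
$$
z(c\one,\bar q) = z(c\one,\bar p)\,z(\bar p,\bar q), \qquad
z(p,q)\,z(q,\bar q) = z(p,\bar p)\,z(\bar p,\bar q),
$$
and these give $z(p,q)=f(q)/f(p)$.

The relation of the square in Proposition~\ref{prop:tile}~(1) shows
that $f$ extends to the end of the rod of $P_i'$. From there, all
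other points of $R \cap P_i'$ are reached along plain arrows. The only
cycle among these arrows is the square $[001,012]$ in the copy of
$\Gamma$, and its relation holds. So $f$ extends to $R$. Uniqueness
follows from connectedness.
\end{proof}

\begin{proposition}
\label{prop:vanish}
Let $b \in Z(Q)$ be $\eta$-semistable. Then the coordinates of all
outer and all cut arrows are zero in the local ring of $Z(G)$ at
$\widehat b$.
\end{proposition}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of the local ring, and let
$\mathfrak a \subset \mathfrak m$ be the ideal generated by the
coordinates in question. By Nakayama's Lemma, it suffices to show that
their classes in $\mathfrak a/\mathfrak m\mathfrak a$ vanish.

Whenever $x(p,q) \in \mathfrak a$, let $\varphi(p,q)$ be its class.
This applies in particular if $p \le q$ and $\mu(p) \ne \mu(q)$. For
$p' \le p$ and $q \le q'$, we then have
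\begin{equation}
\label{eq:rule}
\varphi(p',q') \;=\;
\widehat b(p',p)\;\varphi(p,q)\;\widehat b(q,q').
\end{equation}
If $p' \le p$ lie outside $P+L$ and $\mu(p')=\mu(p)$, then both lie in
one translate of $B$, and so $\widehat b(p',p)=1$. We use this freely,
recalling that $F$, $S \setminus D$ and the collar do not meet $P+L$.
Set $o := -\one$. This is a point of the collar with $\mu(o)=-\one$.

For the cut arrows, the list in the proof of
Proposition~\ref{prop:idem} shows that the nine classes in one copy of
$\Gamma$ are equal. Its last relation shows that they are zero. Every
outer arrow can be translated to an arrow $p \to q$ with $q \in S$,
and then $p \ge o$. The following three claims cover all of these.

\medskip
\noindent
{\em Claim 1.\/} We have $\varphi(o,q)=0$ for all $q \in P_i$. The
class of every outer arrow with head in $P_i$ vanishes.

\medskip
Put $s(q) := \varphi(o,q)$ for $q \in P_i$. For each arrow $q \to q'$
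of $P_i$, rule~(\ref{eq:rule}) gives $s(q') = \widehat b(q,q')\,s(q)$.
So $s$ vanishes at the head of a cut arrow. Along an arrow on which
$\widehat b$ is nonzero, vanishing of $s$ passes in both directions.
These arrows connect $P_i$, by Lemma~\ref{lem:generic} and because the
plain arrows connect $\Gamma$. Hence $s=0$.

If $p \to q$ is outer and $q \in P_i$, then $p$ lies in $F$ or in the
collar, and $\mu(p)=-\one$. Thus $\varphi(p,q)=\varphi(o,q)=0$.

\medskip
\noindent
{\em Claim 2.\/} The class of every outer arrow with tail in $P_i$
vanishes.

\medskip
The point $q^i \in S \setminus D$ lies above $P_i+\one$. Put
$s'(p) := \varphi(p,q^i)$ for $p \in P_i$. For each arrow $p \to p'$
of $P_i$ we have $s'(p) = \widehat b(p,p')\,s'(p')$. So $s'$ vanishes
at the tail of a cut arrow, and hence everywhere, as before. If
$p \to q$ is outer and $p \in P_i$, then $q \in S \setminus D$ and
$q \le q^i$. Thus $\varphi(p,q)=s'(p)=0$.

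\medskip
\noindent
{\em Claim 3.\/} Let $p \to q$ be an arrow with $q \in S \setminus D$
and with $p$ in $F$ or in the collar. Then $\varphi(p,q)=0$.

\medskip
We have $\mu(p)=-\one_J$ for a nonempty $J$, and we distinguish three
cases.

Suppose that $J=\{1,2,3\}$. The points $q$, $q \vee c\one$, $c\one$
and $q^1$ all lie in $S \setminus D$, so
$$
\varphi(p,q) = \varphi(o,q) = \varphi(o,q \vee c\one)
= \varphi(o,c\one) = \varphi(o,q^1).
$$
The last class is a multiple of $\varphi(o,p^1)$, which is zero by
Claim~1.

Suppose that $J=\{j,k\}$. Then $p$ is in the collar and $p \ge -g_J$,
so $p_i \ge \ell_i$. This gives $o^i \le p$ and $p^i \le q$. Since
$\mu(o^i)=\mu(p)$ and $\widehat b(o^i,p^i)=1$, we obtain
$$
\varphi(p,q) = \varphi(o^i,q) = \varphi(p^i,q).
$$
The point $p^i$ is maximal in $D$. So a directed path from $p^i$ to
$q$ starts with an outer arrow, and the last class is zero by Claim~2.

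Suppose that $J=\{i\}$. Then $p$ is in the collar and $p \ge -g_i$, so
$p_j,p_k>c$. Consequently $p_i=-1$ and $q=p+e_i$. Let
$v := (-g_i) \vee 0$. We have $v \le q$, and two coordinates of $v$
exceed $c$, so $v \in S \setminus D$. The point $v-e_i$ is in the
collar and satisfies $-g_i \le v-e_i \le p$, so
$\mu(v-e_i)=\mu(p)$. Therefore
$$
\varphi(p,q) = \varphi(v-e_i,q) = \varphi(v-e_i,v).
$$
Thus all arrows of this third kind, for fixed $i$, have the same
class. Now consider the arrow $o^i-e_i \to o^i$. By
Lemma~\ref{lem:stair}~(3), both of its ends are in the collar, hence
outside $D+L$, and $\nu$ increases along it by $e_i$. So it is a
translate of an arrow of the third kind. Its class is
$$
\varphi(o^i-e_i,o^i) = \varphi(o,o^i) = \varphi(o,p^i),
$$
which is zero by Claim~1. This proves Claim~3 and the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $Q$ and $R$ cover $S'$ and have one point in common. Hence
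the torus $T := T_{S'}$ and its space of characters split:
$$
T \;=\; T_Q \times T_R, \qquad\quad
\Theta_{S'} \;=\; \Theta_Q \oplus \Theta_R .
$$
Let $U \subset Z(G)$ be the invariant open subscheme where all plain
arrows are nonzero and the restriction to $Q$ is $\eta$-semistable.
Let $Y \subset U$ be the closed subscheme where the outer and the cut
arrows vanish. By Lemmas~\ref{lem:extend} and~\ref{lem:gauge}, we have
a $T$-equivariant isomorphism
$$
Z(Q)^{ss}(\eta) \times T_R \;\longrightarrow\; Y, \qquad
(b,t) \;\longmapsto\; t \cdot \widehat b .
$$
By Proposition~\ref{prop:vanish}, the ideal of $Y$ is zero in the
local ring of $U$ at every point of $Y$. So $Y$ is an open subscheme
of $Z(G)$.

We now choose the parameter. The weights of the plain arrows span a
cone $\sigma \subset \Theta_R$, which is of full dimension by
Lemma~\ref{lem:gauge}. The orbit cones of the points of $Y$ are
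$$
\omega(\widehat b) \;=\; \omega(b) \oplus \sigma,
\qquad \text{where } b \in Z(Q)^{ss}(\eta).
$$
Take a generic $\theta=(\eta',\zeta)$ with $\eta'$ close to $\eta$ and
$\zeta \in \sigma$. By Lemma~\ref{lem:generic}~(2), it lies in all
these cones. Thus $Y$ is an invariant open subscheme of
$Z(G)^{ss}(\theta)$, and
$$
\M_\eta(Q) \;\cong\; Y/T \;\subset\; \M_\theta(G)
$$
is an open subscheme. It is closed, because $\M_\eta(Q)$ is projective
and $\M_\theta(G)$ is separated. Finally, the coherent component is
the closure of the set of constellations with all arrows nonzero,
see~\cite{CMT1}. The open set $Y/T$ contains none of these, so it does
not meet their closure.
\end{proof}

\section{Examples}
\label{sec:examples}

It remains to exhibit cyclic groups with dominant bases and to choose
the beads. We close with a remark on other dimensions.

\begin{example}[Cyclic groups]
\label{ex:cyclic}
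For $m \ge 2$, let $L_m$ be the lattice spanned by the rows of
$$
\left[
\begin{array}{ccc}
3m+1 & -m & -m-1 \\
-m-1 & 3m+1 & -m \\
-m & -m-1 & 3m+1
\end{array}
\right].
$$
The rows add up to $m\one$, so they form an $(m-1)$-dominant basis.
The determinant is $r := m(16m^2+12m+3)$. The vector
$$
u \;:=\; (8m^2+5m+1,\; 4m^2+4m+1,\; 4m^2+3m+1)
$$
has scalar products $r,0,0$ with the three rows. Its last two entries
are coprime, since they differ by $m$ and are congruent to $1$ modulo
$m$. Hence $u$ induces an isomorphism $\ZZ^3/L_m \cong \ZZ/r\ZZ$, and
$L_m$ is the lattice of the cyclic group $G_m$ of type
$\frac{1}{r}(u_1,u_2,u_3)$.

The lattice $L_m$ is invariant under cyclic permutation of the
coordinates. So the classes of $e_1,e_2,e_3$ in $\ZZ/r\ZZ$ have the
same order, and each of them is a generator. This means that $G_m$
acts freely on $\CC^3 \setminus \{0\}$.
\end{example}

\begin{example}[An isolated point]
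\label{ex:point}
The single point $Q=\{0\}$ is a bead, and its moduli space is a
reduced point. We have $Q*\Gamma \subset \{0,\ldots,3\}^3$, so
Theorem~\ref{thm:main} applies to $G_m$ for all $m \ge 5$. The first
of these groups is of type $\frac{1}{2315}(226,121,116)$.
\end{example}

\begin{example}[A hexagon]
\label{ex:hexagon}
The set $H := \{0,1\}^3 \setminus \{0,\one\}$ is a bead of size
$(1,1)$. It has six points, six arrows and no squares. For a generic
$\eta$ in the cone spanned by the six weights, $\M_\eta(H)$ is a
nonempty projective quotient of an open subset of $\CC^6$ by a free
action of a five-dimensional torus. Thus it is a smooth projective
toric curve, that is, $\M_\eta(H) \cong \PP^1$.
\end{example}

\begin{corollary}
\label{cor:many}
Let $k,d \ge 0$ and $m \ge 3k+2d+5$. Then, for a suitable generic
$\theta$, the scheme $\M_\theta(G_m)$ has at least $2^k$ connected
components which are isomorphic to $(\PP^1)^d$ and disjoint from the
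coherent component.
\end{corollary}

\begin{proof}
For $k=d=0$, this is Example~\ref{ex:point}. Otherwise, let $Q$ be the
concatenation of $k$ copies of $\Gamma$ and $d$ copies of $H$. By
Lemma~\ref{lem:product}, Corollary~\ref{cor:two} and
Example~\ref{ex:hexagon}, there is a generic $\eta$ such that
$\M_\eta(Q)$ has at least $2^k$ connected components isomorphic to
$(\PP^1)^d$. All coordinates of points of $Q*\Gamma$ are at most
$3k+2d+2$. So Theorem~\ref{thm:main} applies to $G_m$ with $c=m-1$.
\end{proof}

\begin{remark}
Let $G_m$ act on $\CC^3 \oplus \CC^{n-3}$, trivially on the second
summand. Each new coordinate acts on a stable constellation as an
endomorphism, and hence as a scalar. The moduli space therefore
becomes $\M_\theta(G_m) \times \CC^{n-3}$. Together with the result
of~\cite{Is} quoted in the introduction, this shows that, among the
dimensions $n \ge 2$, disconnected moduli spaces of constellations
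with generic parameter occur exactly for $n \ge 3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH}
F.~Berchtold, J.~Hausen:
GIT-equivalence beyond the ample cone.
Michigan Math. J. 54 (2006), 483--515.

\bibitem{BKR}
T.~Bridgeland, A.~King, M.~Reid:
The McKay correspondence as an equivalence of derived categories.
J. Amer. Math. Soc. 14 (2001), 535--554.

\bibitem{Ci}
Y.~Cid-Ruiz:
Disconnected multigraded Hilbert schemes on $\PP^2 \times \PP^1$.
Preprint, arXiv:2608.07704.

\bibitem{CI}
A.~Craw, A.~Ishii:
Flops of $G$-Hilb and equivalences of derived categories by variation
of GIT quotient.
Duke Math. J. 124 (2004), 259--307.

\bibitem{CMT1}
A.~Craw, D.~Maclagan, R.~R.~Thomas:
Moduli of McKay quiver representations I: the coherent component.
Proc. London Math. Soc. 95 (2007), 179--198.

\bibitem{CMT2}
A.~Craw, D.~Maclagan, R.~R.~Thomas:
Moduli of McKay quiver representations II: Gr\"obner basis techniques.
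J. Algebra 316 (2007), 514--535.

\bibitem{Is}
A.~Ishii:
$G$-constellations and the maximal resolution of a quotient surface
singularity.
Hiroshima Math. J. 50 (2020).

\bibitem{Ju}
S.-J.~Jung:
Terminal quotient singularities in dimension three via variation of
GIT.
J. Algebra 468 (2016).

\bibitem{Ke}
O.~Kedzierski:
Danilov's resolution and representations of the McKay quiver.
Tohoku Math. J. 66 (2014).

\bibitem{Ki}
A.~D.~King:
Moduli of representations of finite-dimensional algebras.
Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem{PS}
A.~Postnikov, B.~Shapiro:
Trees, parking functions, syzygies, and deformations of monomial
ideals.
Trans. Amer. Math. Soc. 356 (2004), 3109--3142.

\bibitem{Sa}
F.~Santos:
Non-connected toric Hilbert schemes.
Math. Ann. 332 (2005), 645--665.

\bibitem{SI}
A.~V.~Sardo Infirri:
Resolutions of orbifold singularities and flows on the McKay quiver.
Preprint, 1996.

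\end{thebibliography}

\end{document}
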